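\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\bH}{\mathbb H}
\newcommand{\Mm}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\T}{\operatorname{T}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ba}{\backslash}
\newcommand{\mBR}{m^{\mathrm{BR}}}
\newcommand{\mBRs}{m^{\mathrm{BR}_*}}
\newcommand{\mBMS}{m^{\mathrm{BMS}}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Exponential mixing via a wave equation]{A wave equation proof of exponential mixing on geometrically finite hyperbolic manifolds}
\author{Claude}
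\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Mm=\Gamma\ba\bH^{d+1}$ be geometrically finite with critical exponent $\delta>d/2$. Edwards and Oh found the asymptotics of the correlations of the geodesic flow in $L^2(\T^1(\Mm))$, with an error term governed by the spectral gap of the Laplacian. We give a short proof of their theorem. A function transported by the flow solves a wave equation up to a small forcing term, and the growing part of the solution is determined by its values on functions on $\Mm$. The proof uses neither the classification of unitary representations nor any earlier mixing theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a geometrically finite hyperbolic manifold $\Mm=\Gamma\ba\bH^{d+1}$, with $\Gamma$ a torsion-free discrete subgroup of $G=\SO^\circ(d+1,1)$ of critical exponent $\delta>d/2$. By work of Patterson, Sullivan, and Lax--Phillips, the spectrum of the non-negative Laplacian $\Delta$ on $L^2(\Mm)$ begins with a simple isolated eigenvalue $\lambda_0=\delta(d-\delta)$. Let $\lambda_1$ be the next eigenvalue below $d^2/4$, or $d^2/4$ if there is none, and write
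$$\lambda_1=s_1(d-s_1),\qquad d/2\le s_1<\delta .$$
We write $\mathcal G^t$ for the geodesic flow and $du$ for the Liouville measure on $\T^1(\Mm)$. The purpose of this paper is to give a simple proof of the following theorem, which is a slightly sharpened form of the main result of Edwards and Oh \cite{EO}.

\begin{thm}\label{main}
Set $\eta=\min\{\delta-s_1,1\}$ and $m=\lfloor d(d+1)/4\rfloor+3$. For all $t\ge0$ and all functions $\psi_1,\psi_2$ on $\T^1(\Mm)$ with $\|\psi_1\|_m,\|\psi_2\|_m<\infty$,
\begin{align*}
e^{(d-\delta)t}\int_{\T^1(\Mm)}\psi_1(\mathcal G^t u)\psi_2(u)\,du
={}&\frac{\mBR(\psi_1)\,\mBRs(\psi_2)}{|\mBMS|}\\
&+O\big((1+t)^2e^{-\eta t}\|\psi_1\|_m\|\psi_2\|_m\big),
\end{align*}
with an implied constant depending only on $d$ and $\delta$. Here
\begin{itemize}
\item $|\mBMS|$ is the total mass of the Bowen--Margulis--Sullivan measure;
\item $\mBR$ and $\mBRs$ are the unstable and stable Burger--Roblin measures;
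\item $\|\cdot\|_m$ is the $L^2$-Sobolev norm of order $m$, denoted $\mathcal S^m$ in \cite{EO}, which involves only derivatives along the fibres over $\Mm$.
\end{itemize}
\end{thm}

\begin{Rmk}
\begin{enumerate}
\item The error in \cite[Theorem 1.1]{EO} is $O_\epsilon(e^{(-\eta+\epsilon)t})$ as $t\to\infty$, for some $m>d(d+1)/2$. That statement follows from Theorem \ref{main}, since the norms increase with $m$ and $C(1+t)^2\le e^{\epsilon t}$ for large $t$.
\item In finite volume, exponential mixing goes back to Ratner \cite{Ra} and Moore \cite{Mo}. In infinite volume, the main term is due to Roblin \cite{Ro}, and an exponential error for $\delta>\max\{d/2,d-1\}$ to Mohammadi and Oh \cite{MO}. Dolgopyat's method gives exponential mixing without the hypothesis $\delta>d/2$ \cite{St,LiP}, but not the rate above. The recent work \cite{KKS} on the frame flow takes the expansions of \cite{EO} as an input.
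\item Geometric finiteness enters our proof only through Theorem \ref{spec}.
\end{enumerate}
\end{Rmk}

Finite covers of $\Mm$ have the same critical exponent as $\Mm$, so we obtain:

\begin{cor}
In any family of finite covers of $\Mm$ with $\inf(\delta-s_1)>0$, both the exponent and the implied constant in Theorem \ref{main} can be chosen uniformly.
\end{cor}

The proof in \cite{EO} decomposes $L^2(\Gamma\ba G)$ into irreducible representations and uses their classification. It expands the matrix coefficients of the complementary series one pair of $K$-types at a time, by means of Eisenstein integrals and explicit formulas for intertwining operators. It then identifies the main term by Roblin's theorem. The central difficulty is that the gap of $\Delta$ does not control the non-spherical complementary series. Edwards and Oh discovered that these contribute no leading term for functions on $\T^1(\Mm)$.

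We work instead with a single self-adjoint operator, the shifted Casimir operator $D=\cC+d^2/4$. There are three steps.
\begin{enumerate}
\item The function $w(t)=(2\sinh t)^{d/2}\,\psi_1\circ\mathcal G^t$ solves $w''=Dw+R$. By positivity, in a negative Sobolev norm,
$$w(t)=O(e^{(\delta-d/2)t}),\qquad R(t)=O(e^{(\delta-d/2-1)t}).$$
\item Solving this equation gives $w(t)=e^{t\sqrt D}\ell$ up to an admissible error, where $\ell$ is a distribution invariant under the stable horospherical group.
\item Such a distribution is determined by its values on functions on $\Mm$. There $D=d^2/4-\Delta$, so the spectral gap forces $\ell$ to be a multiple of $\mBRs$.
\end{enumerate}
Step (3) disposes of the non-spherical spectrum without our having to locate it.

The tools are classical. The equation in (1) is Harish-Chandra's radial form of the Casimir operator \cite[\S9.1.2]{Wa}. Estimating the solutions of such an equation inside one irreducible representation is the method of Ratner \cite{Ra} and Burger \cite{Bu}; see also \cite{Ed}. The positivity argument is in the spirit of Herz's majorization principle \cite{Hz}. Combining a differential equation with the abstract spectral theorem goes back to Lax and Phillips \cite{LP}. It was developed by Kontorovich \cite{Ko} and by Lutsko \cite{Lu}, who assumes that no non-spherical complementary series occur when treating functions on $\T^1(\Mm)$. For the link between the geodesic flow and the wave equation on closed surfaces, see \cite{Fa}. Step (3) is a form of the injectivity of the Poisson transform \cite{He}, which plays the same role in the study of Ruelle resonances \cite{DFG,GHW}. What we add is the combination of these ideas, carried out on all of $L^2(\Gamma\ba G)$ at once.

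\medskip
\noindent{\bf Organization.} Section \ref{prelim} fixes notation and states the two theorems that we quote. Steps (1), (2) and (3) occupy Sections \ref{wave}, \ref{asymp} and \ref{leading}, and they are put together in Section \ref{final}.

\section{Preliminaries}\label{prelim}

Unless otherwise stated, implied constants depend only on $d$ and $\delta$. Theorem \ref{main} is bilinear, so we take all functions to be real-valued.

\subsection{The group $G$}
Fix a unit vector $v_o$ based at $o\in\bH^{d+1}$, and let $K$ and $M$ be the stabilizers of $o$ and $v_o$. Then $\Mm=\Gamma\ba G/K$ and $\T^1(\Mm)=\Gamma\ba G/M$. The geodesic flow is right translation by a group $A=\{a_t=\exp tX\}$ which commutes with $M$. For a unit vector $u$, let $u^\pm\in\partial\bH^{d+1}$ be the endpoints of its geodesic. The group $N=\{n:a_{-t}na_t\to e\text{ as }t\to+\infty\}$ preserves every horosphere centred at $v_o^+$, and $\Ad(a_{-t})=e^{-t}$ on its Lie algebra. We have $G=NAK=KAN$.

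Let $\beta_\xi(x,y)=\lim_{z\to\xi}(\operatorname{dist}(x,z)-\operatorname{dist}(y,z))$. For $k\in K$, let $\theta(k)\in[0,\pi]$ be the angle between $v_o$ and $kv_o$, and put $q(k)=\cos^2(\theta(k)/2)$. The hyperbolic law of cosines gives
\begin{equation}\label{cosine}
e^{-\beta_{v_o^+}(o,\,ka_{-r}o)}=e^rq(k)+e^{-r}(1-q(k)).
\end{equation}
For the Haar probability measure $dk$, the density of $\theta$ is proportional to $\sin^{d-1}\theta$. Hence
$$c(s):=\int_Kq(k)^{s-d}\,dk$$
is finite, positive and continuous for $s>d/2$.

Take the standard basis of $\mathfrak{so}(d+1,1)$. It consists of boosts $X,Y_1,\dots,Y_d$, rotations $Z_1,\dots,Z_d$, and rotations $W_j$ spanning the Lie algebra of $M$, with
$$[X,Z_i]=Y_i,\qquad [X,Y_i]=Z_i,\qquad [Z_i,Y_i]=X.$$
The $Z_i$ and $W_j$ form an orthonormal basis of the Lie algebra of $K$. The Casimir element
$$\cC=X^2+\sum_i(Y_i^2-Z_i^2)-\sum_jW_j^2$$
commutes with $G$ and acts as $-\Delta$ on $K$-invariant functions.

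\subsection{Measures on $\T^1(\Mm)$}
Let $\nu_o$ be the Patterson--Sullivan measure and $m_o$ the $K$-invariant probability measure on $\partial\bH^{d+1}$. Put
$$d\nu_x(\xi)=e^{\delta\beta_\xi(o,x)}d\nu_o(\xi),\qquad dm_x(\xi)=e^{d\beta_\xi(o,x)}dm_o(\xi).$$
The family $\nu_x$ is $\Gamma$-equivariant, and $m_x$ is the visual probability measure at $x$. A vector $u$ with base point $x$ has Hopf coordinates $(u^+,u^-,s)$, where $s=\beta_{u^-}(o,x)$. We normalize the measures as in \cite{EO}:
\begin{align*}
du&=dm_x(u^+)\,dm_x(u^-)\,ds,& d\mBMS&=d\nu_x(u^+)\,d\nu_x(u^-)\,ds,\\
d\mBR&=dm_x(u^+)\,d\nu_x(u^-)\,ds,& d\mBRs&=d\nu_x(u^+)\,dm_x(u^-)\,ds.
\end{align*}
They descend to $\T^1(\Mm)$, and we lift them to $M$-invariant measures on $\Gamma\ba G$. The lift of $du$ is a Haar measure $dg$.

Since $du$ is $G$-invariant, $du=dm_x(u^\pm)\,dx$ for a multiple $dx$ of the Riemannian volume. Comparing the two expressions for $du$, we get
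\begin{equation}\label{vol}
dx=dm_x(u^+)\,ds\quad\text{for each fixed }u^-,
\end{equation}
and the same with the signs exchanged. Therefore
\begin{equation}\label{BRfib}
d\mBR=d\nu_x(u^-)\,dx,\qquad d\mBRs=d\nu_x(u^+)\,dx.
\end{equation}
Write $(\rho(g)f)(x)=f(xg)$. In the coordinates $g=ka_tn$, Haar measure is $e^{dt}\,dk\,dt\,dn$. So $\mBRs$ is $e^{\delta t}\,d\tilde\nu_o(k)\,dt\,dn$, where $\tilde\nu_o$ is the $M$-invariant lift of $\nu_o$ to $K$. It follows that
\begin{equation}\label{BRinv}
\mBRs(\rho(pa_{-r})f)=e^{(\delta-d)r}\mBRs(f)\qquad(p\in MN,\ r\in\RR).
\end{equation}
If $\omega\in K$ satisfies $\omega v_o=-v_o$, then $\omega a_t\omega^{-1}=a_{-t}$ and $\mBR(f)=\mBRs(\rho(\omega)f)$.

\subsection{The base eigenfunction}
The total mass $\phi_0(x):=|\nu_x|$ is a positive function on $\Mm$ with $\Delta\phi_0=\lambda_0\phi_0$. We do not normalize it.

\begin{thm}[Patterson \cite{Pa}, Sullivan \cite{Su1,Su2}, Lax--Phillips \cite{LP}]\label{spec}
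Let $\Gamma$ be geometrically finite with $\delta>d/2$. Then $\nu_o$ has no atoms and $\phi_0\in L^2(\Mm)$. The spectrum of $\Delta$ in $[0,d^2/4)$ consists of finitely many eigenvalues. The smallest is $\lambda_0$, and its eigenspace is $\RR\phi_0$.
\end{thm}

\subsection{Sobolev norms}
Let $\cH=L^2(\Gamma\ba G)$, and let $P=\int_K\rho(k)\,dk$ be the projection onto $L^2(\Mm)$. Put $\|f\|_j^2=\sum_U\|Uf\|^2$, where $U$ runs over the words of length at most $j$ in the basis of the Lie algebra of $K$. This norm is $K$-invariant and defines a Hilbert space $\cH_j$. We denote its dual by $\cH_{-j}\supset\cH$.

A vector $f$ is \emph{smooth} if $g\mapsto\rho(g)f$ is a smooth map into $\cH$; this map is then smooth into each $\cH_j$. Convolution with an approximate identity invariant under conjugation by $K$ shows that smooth vectors are dense in $\cH_j$. The same is true within the $M$-invariant vectors, and within any closed $G$-invariant subspace.

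Let $m$ be as in Theorem \ref{main}, so that $m-2>\frac12\dim K$. By the Sobolev embedding on $K$, each $f\in\cH_{m-2}$ has a version that is continuous on almost every fibre $gK$. Moreover $f^*(g):=\sup_{k\in K}|f(gk)|$ satisfies
\begin{equation}\label{sob}
\|f^*\|\ll\|f\|_{m-2}.
\end{equation}
By \eqref{BRfib}, both Burger--Roblin measures project to $\phi_0\,dx$. Thus, as observed in \cite[\S2.5]{EO}, they belong to $\cH_{-m}$: for $\mu\in\{\mBR,\mBRs\}$,
\begin{equation}\label{BRbd}
\mu(|f|)\le\langle f^*,\phi_0\rangle\ll\|\phi_0\|\,\|f\|_m,\qquad \mu(Pf)=\langle f,\phi_0\rangle .
\end{equation}

\subsection{The Casimir operator}
\begin{thm}[Segal \cite{Se}; see also \cite{NS}]\label{segal}
In any unitary representation of $G$, the Casimir element is essentially self-adjoint on the space of smooth vectors.
\end{thm}

Let $D$ be the closure of $\cC+d^2/4$ on $\cH$. For a bounded Borel function $b$, the operator $b(D)$ commutes with $\rho(G)$. It therefore preserves smooth vectors and $M$-invariant vectors, and it acts on every $\cH_{\pm j}$ with norm at most $\sup|b|$. We write $\cH(I)$ for the range of $\mathbf 1_I(D)$. Put
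$$\sigma=\delta-d/2,\qquad\sigma_1=s_1-d/2 .$$
As $\Mm$ is complete, $D$ restricts to $d^2/4-\Delta$ on $L^2(\Mm)$. So Theorem \ref{spec} gives
\begin{equation}\label{gap}
D\phi_0=\sigma^2\phi_0,\qquad P\,\cH\big((\sigma_1^2,\infty)\big)=\RR\phi_0 .
\end{equation}
We need no other information about the spectrum of $D$.

\section{A wave equation for matrix coefficients}\label{wave}

We begin with an upper bound of the right order of magnitude.

\begin{lem}\label{apriori}
For $f,h\in\cH_{m-2}$ and $t\ge0$,
$$|\langle f,\rho(a_t)h\rangle|\ll e^{(\delta-d)t}\|f\|_{m-2}\|h\|_{m-2}.$$
\end{lem}

\begin{proof}
By the mean value property, $\int_K\phi_0(gka_{\pm t})\,dk=\varphi(t)\phi_0(g)$, where $\varphi$ is the same for all $\lambda_0$-eigenfunctions on $\bH^{d+1}$. Compute $\varphi$ with the eigenfunction $e^{(d-\delta)\beta_{v_o^+}(o,\,\cdot\,)}$. By \eqref{cosine} and $\delta\le d$,
$$\varphi(t)=\int_K\big(e^tq+e^{-t}(1-q)\big)^{\delta-d}dk\le c(\delta)e^{(\delta-d)t}.$$
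We have $|\langle f,\rho(a_t)h\rangle|\le\langle f^*,\rho(a_t)h^*\rangle$. Since $f^*$, $h^*$ and $\phi_0$ are $K$-invariant, the Cauchy--Schwarz inequality gives
\begin{align*}
\langle f^*,\rho(a_t)h^*\rangle^2
&\le\int f^*(g)^2\,\frac{\phi_0(ga_t)}{\phi_0(g)}\,dg\int h^*(g)^2\,\frac{\phi_0(ga_{-t})}{\phi_0(g)}\,dg\\
&=\varphi(t)^2\|f^*\|^2\|h^*\|^2 .
\end{align*}
Now apply \eqref{sob}.
\end{proof}

In the rest of the paper, $h$ denotes a smooth $M$-invariant vector, and
$$w(t)=(2\sinh t)^{d/2}\rho(a_t)h,\qquad R(t)=w''(t)-Dw(t).$$

\begin{prop}\label{waveeq}
For $t\ge1$,
$$\|w(t)\|_{-m}\ll e^{\sigma t}\|h\|_m\qquad\text{and}\qquad\|R(t)\|_{-m}\ll e^{(\sigma-1)t}\|h\|_m .$$
\end{prop}

\begin{proof}
The first bound follows from Lemma \ref{apriori}. For the second, let
$$Z_i^t=\Ad(a_t)Z_i=(\cosh t)Z_i+(\sinh t)Y_i .$$
Solving for $Y_i$ and using $[Z_i,Z_i^t]=(\sinh t)X$, we find
$$Y_i^2-Z_i^2=(\coth t)X+\frac{Z_i^2-2(\cosh t)Z_iZ_i^t+(Z_i^t)^2}{\sinh^2t}.$$
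Let $v(t)=\rho(a_t)h$. Then $Xv=v'$ and $W_jv=0$, and $Z_i^t\rho(a_t)=\rho(a_t)Z_i$. Hence
$$\cC v=v''+d(\coth t)\,v'+\frac{Q}{\sinh^2t},$$
where
$$Q=\sum_i\Big(Z_i^2\rho(a_t)h-2(\cosh t)\,Z_i\rho(a_t)Z_ih+\rho(a_t)Z_i^2h\Big).$$
On the other hand,
$$w''=(2\sinh t)^{d/2}\Big(v''+d(\coth t)\,v'+\frac{d^2}4v+\frac{d(d-2)}{4\sinh^2t}\,v\Big).$$
Therefore
$$R=\frac{(2\sinh t)^{d/2}}{\sinh^2t}\Big(\frac{d(d-2)}4\,v-Q\Big).$$
Pair $Q$ with $f\in\cH_m$, and move the $Z_i$ that stand to the left of $\rho(a_t)$ onto $f$. Lemma \ref{apriori} then gives $\|Q\|_{-m}\ll e^{(\delta-d+1)t}\|h\|_m$, and the bound on $R$ follows.
\end{proof}

\section{Asymptotics of the solutions}\label{asymp}

Fix $0<\epsilon<\eta$ and $L>\sigma^2$. The implied constants will not depend on them. Set
$$\alpha=\sigma-\eta=\max\{\sigma_1,\sigma-1\}\ge0,\qquad\gamma=\alpha+\epsilon<\sigma,$$
and
$$V^-=\cH\big([-L,\gamma^2]\big),\qquad V^+=\cH\big((\gamma^2,L]\big).$$
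If $h\in V^\pm$, then $w$ and $R$ take values in $V^\pm$. The operator $D$ is bounded on $V^\pm$ and on its closure in $\cH_{-m}$, so $w''=Dw+R$ is an ordinary differential equation with a bounded coefficient. By Proposition \ref{waveeq},
\begin{equation}\label{Rbd}
\|R(t)\|_{-m}\ll e^{\alpha t}\|h\|_m\qquad(t\ge1).
\end{equation}

\begin{prop}\label{low}
If $h\in V^-$, then $\|w(t)\|_{-m}\ll t^2e^{\gamma t}\|h\|_m$ for $t\ge1$.
\end{prop}

\begin{proof}
Let $A_\tau=\cosh(\tau\sqrt D)$ and $B_\tau=\sinh(\tau\sqrt D)/\sqrt D$, which are real entire functions of $D$. For $\tau\ge0$, they are bounded on $(-\infty,\gamma^2]$ by $e^{\gamma\tau}$ and $\tau e^{\gamma\tau}$ respectively. Duhamel's formula reads
$$w(t)=A_{t-1}w(1)+B_{t-1}w'(1)+\int_1^tB_{t-\tau}R(\tau)\,d\tau .$$
The first term satisfies the claimed bound, and so does the integral, by \eqref{Rbd}. For the middle term, put $f=B_{t-1}h$, so that $\|f\|_1\le te^{\gamma t}\|h\|_1$ and
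$$B_{t-1}w'(1)=(2\sinh1)^{d/2}\rho(a_1)\big(Xf+\tfrac d2(\coth1)f\big).$$
The formula for $\cC$ gives $\|Xf\|^2\le-\langle\cC f,f\rangle+\|f\|_1^2$. Also $-\langle Df,f\rangle\le\|h\|^2$, because $-\sinh^2(\tau\sqrt\lambda)\le1$ for all real $\lambda$ and $\tau$. Hence $\|Xf\|\ll te^{\gamma t}\|h\|_1$, as required.
\end{proof}

On $V^+$ we put $\kappa=\sqrt D$, so that $\kappa\ge\gamma>0$.

\begin{prop}\label{high}
If $h\in V^+$, then $\ell:=\lim_{t\to\infty}e^{-t\kappa}w(t)$ exists in $\cH_{-m}$, and for $t\ge1$,
$$\|w(t)-e^{t\kappa}\ell\|_{-m}\ll\epsilon^{-2}e^{\alpha t}\|h\|_m+\|e^\kappa\ell\|_{-m}.$$
\end{prop}

\begin{proof}
A particular solution of $w''=\kappa^2w+R$ on $[1,\infty)$ is
$$w_0(t)=-\frac12\int_1^\infty\kappa^{-1}e^{-|t-\tau|\kappa}R(\tau)\,d\tau .$$
By \eqref{Rbd}, the integral converges in $\cH_{-m}$, and
$$\|w_0(t)\|_{-m}\ll\frac{\|h\|_m}{2\gamma}\int_\RR e^{-\gamma|t-\tau|+\alpha\tau}d\tau=\frac{e^{\alpha t}\|h\|_m}{\gamma^2-\alpha^2}\le\epsilon^{-2}e^{\alpha t}\|h\|_m .$$
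The difference $w-w_0$ solves the homogeneous equation. So there are $\ell,\ell'$ in the closure of $V^+$ in $\cH_{-m}$ with
$$w(t)=w_0(t)+e^{t\kappa}\ell+e^{(1-t)\kappa}\ell' .$$
Since $\kappa\ge\gamma>\alpha$, we have $e^{-t\kappa}w(t)\to\ell$. Taking $t=1$ gives $\ell'=w(1)-w_0(1)-e^\kappa\ell$, and the estimate follows.
\end{proof}

\section{The leading term}\label{leading}

We now identify $\ell$. The next lemma recovers a functional with the symmetries \eqref{BRinv} from its values on $K$-invariant vectors. For scalar $S$, it says that a function on the sphere is the boundary value of its Poisson transform.

\begin{lem}\label{poisson}
Let $V\subset\cH$ be a closed $G$-invariant subspace. Let $S$ be a bounded self-adjoint operator on $V$ that commutes with $\rho(G)$ and has spectrum in $(d/2,\infty)$. Suppose that $\mu\in\cH_{-m}$ satisfies
\begin{equation}\label{equiv}
\mu(\rho(pa_{-r})f)=\mu(e^{r(S-d)}f)\qquad(p\in MN,\ r\in\RR)
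\end{equation}
for all smooth $f\in V$. Then, for all such $f$,
$$\mu(c(S)f)=\lim_{r\to\infty}\mu\big(P\rho(a_{-r})e^{r(d-S)}f\big).$$
In particular, if $\mu$ vanishes on $PV$, then it vanishes on $V\cap\cH_m$.
\end{lem}

\begin{proof}
For $k\in K$ and $r>0$, write $ka_{-r}=na_{-\tau}k'$ with $n\in N$ and $k'\in K$. By \eqref{equiv},
$$\mu\big(P\rho(a_{-r})e^{r(d-S)}f\big)=\int_K\mu\big(\rho(k')e^{(\tau-r)(S-d)}f\big)\,dk .$$
The point $x=ka_{-r}o$ satisfies $\beta_{v_o^+}(o,x)=-\tau$. So by \eqref{cosine},
$$e^{\tau-r}=q(k)+e^{-2r}(1-q(k))\in[q(k),1].$$
The vectors $ka_{-r}v_o$ and $na_{-\tau}v_o$ are based at $x$, and they point towards $o$ and $v_o^+$ respectively. The angle between them is $\theta(k')$.

Fix $k$ with $q(k)>0$ and let $r\to\infty$. Then $x$ tends to a boundary point other than $v_o^+$, so $\theta(k')\to0$; that is, $k'$ approaches $M$. Since $\mu$ is $M$-invariant, the integrand tends to $\mu(q(k)^{S-d}f)$. The integrand is also bounded by $\|\mu\|_{-m}\|f\|_m(1+q(k)^{s_0-d})$, where $s_0>d/2$ is the bottom of the spectrum of $S$. Dominated convergence proves the formula.

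The last assertion follows because $c(S)$ has a bounded inverse commuting with $\rho(G)$, and smooth vectors are dense in $V\cap\cH_m$.
\end{proof}

\begin{cor}\label{BRlim}
For every smooth $f\in\cH$,
$$\lim_{r\to\infty}e^{(d-\delta)r}\langle f,\rho(a_{\pm r})\phi_0\rangle=
\begin{cases}c(\delta)\,\mBRs(f)&\text{for the sign }+,\\ c(\delta)\,\mBR(f)&\text{for the sign }-.\end{cases}$$
Moreover, $b(D)\mu=b(\sigma^2)\mu$ for $\mu\in\{\mBR,\mBRs\}$ and every bounded Borel function $b$.
\end{cor}

\begin{proof}
By \eqref{BRinv} and \eqref{BRbd}, the first limit is Lemma \ref{poisson} with $V=\cH$, $S=\delta$ and $\mu=\mBRs$. Replacing $f$ by $\rho(\omega)f$ gives the second. The last assertion follows from these limits, since $D\rho(a_r)\phi_0=\sigma^2\rho(a_r)\phi_0$.
\end{proof}

The following standard unfolding fixes the constant; compare the pairing formulas in \cite{DFG,GHW}.

\begin{lem}\label{norm}
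We have $\|\phi_0\|^2=c(\delta)\,|\mBMS|$.
\end{lem}

\begin{proof}
The left side is the mass, modulo $\Gamma$, of the measure $d\nu_x(\xi^+)\,d\nu_x(\xi^-)\,dx$ on triples $(\xi^+,\xi^-,x)$. As $\nu_o$ has no atoms, we may assume $\xi^+\ne\xi^-$. Let $v$ be the vector with $v^\pm=\xi^\pm$ whose base point $y$ lies on the horosphere through $x$ centred at $\xi^-$. Let $\zeta$ be the endpoint of the geodesic from $\xi^-$ through $x$. Then $(v,\zeta)$ are $\Gamma$-equivariant coordinates, in which by \eqref{vol} the measure becomes
$$e^{\delta\beta_{v^+}(y,x)+d\beta_\zeta(y,x)}\,dm_y(\zeta)\,d\mBMS(v).$$
Choose the upper half-space model with $v^-=\infty$, $v^+=0$ and $y=(0,1)$. Then $x=(\zeta,1)$ and
$$e^{-\beta_{v^+}(y,x)}=e^{\beta_\zeta(y,x)}=1+|\zeta|^2=\cos^{-2}(\theta/2),$$
where $\theta$ is the angle at $y$ between $v^+$ and $\zeta$. So the integral over $\zeta$ equals $c(\delta)$ for every $v$.
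\end{proof}

Define
$$\ell_h:=\frac{\mBR(h)}{|\mBMS|}\,\mBRs .$$
By \eqref{BRbd} and Lemma \ref{norm},
\begin{equation}\label{lbd}
\|\ell_h\|_{-m}\ll\|h\|_m .
\end{equation}

\begin{prop}\label{ident}
If $h\in V^+$, then the limit $\ell$ in Proposition \ref{high} equals $\ell_h$, and $e^{t\kappa}\ell=e^{\sigma t}\ell_h$ for all $t$.
\end{prop}

\begin{proof}
We apply Lemma \ref{poisson} with $V=V^+$ and $S=\kappa+d/2$. By the definition of $\ell$,
\begin{equation}\label{ldef}
\ell(f)=\lim_{t\to\infty}\langle e^{t(d-S)}f,\rho(a_t)h\rangle\qquad(f\in V^+\cap\cH_m).
\end{equation}
Let $f\in V^+$ be smooth. Replacing $t$ by $t+r$ gives $\ell(\rho(a_{-r})f)=\ell(e^{r(S-d)}f)$. Also $\ell$ is $M$-invariant, because $h$ is. For $n\in N$,
$$\ell(\rho(n)f-f)=\lim_{t\to\infty}\big\langle e^{t(d-S)}f,\ \rho(a_t)\big(\rho(a_{-t}n^{-1}a_t)h-h\big)\big\rangle .$$
Since $h$ is smooth, $\|\rho(a_{-t}n^{-1}a_t)h-h\|_m=O_{n,h}(e^{-t})$. By Lemma \ref{apriori}, the inner product is
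$$O_{f,n,h}\big(e^{(d/2-\gamma)t}e^{(\delta-d)t}e^{-t}\big)=O_{f,n,h}\big(e^{(\sigma-1-\gamma)t}\big),$$
which tends to $0$. Thus $\ell$ satisfies \eqref{equiv}. So does $\ell_h$, by \eqref{BRinv} and the last assertion of Corollary \ref{BRlim}.

Since $\sigma_1<\gamma<\sigma$, \eqref{gap} gives $PV^+=\RR\phi_0$ and $S\phi_0=\delta\phi_0$. By \eqref{ldef}, Corollary \ref{BRlim} and Lemma \ref{norm},
$$\ell(\phi_0)=c(\delta)\,\mBR(h)=\frac{\mBR(h)}{|\mBMS|}\|\phi_0\|^2=\ell_h(\phi_0).$$
Lemma \ref{poisson}, applied to $\ell-\ell_h$, shows that $\ell=\ell_h$ on $V^+\cap\cH_m$. Both functionals vanish on $(V^+)^\perp\cap\cH_m$, the first by construction and the second by Corollary \ref{BRlim}. So $\ell=\ell_h$, and the same corollary gives $e^{t\kappa}\ell_h=e^{\sigma t}\ell_h$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{final}

Regard $h=\psi_1$ and $\psi_2$ as $M$-invariant elements of $\cH_m$. The integral in the theorem is $\langle\psi_2,\rho(a_t)h\rangle$, so it suffices to prove
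\begin{equation}\label{goal}
\big\|e^{(d-\delta)t}\rho(a_t)h-\ell_h\big\|_{-m}\ll(1+t)^2e^{-\eta t}\|h\|_m .
\end{equation}
By Lemma \ref{apriori} and \eqref{lbd}, the left side is $\ll\|h\|_m$ for all $t\ge0$. This settles the case $t\le1/\eta$. It also shows that we may approximate $h$ in $\cH_m$. We may therefore assume that $h$ is smooth and lies in $\cH([-L,L])$ for some $L>\sigma^2$.

Fix $t>1/\eta\ge1$, and take $\epsilon=1/t$ in Section \ref{asymp}, so that $e^{\gamma t}=e\cdot e^{\alpha t}$. Write $h=h^-+h^+$ with $h^\pm\in V^\pm$. Both parts are smooth and $M$-invariant, and $\|h^\pm\|_m\le\|h\|_m$. By Corollary \ref{BRlim}, $\mBR(h^-)=0$, so $\ell_{h^+}=\ell_h$. Apply Proposition \ref{low} to $h^-$, and Propositions \ref{high} and \ref{ident} to $h^+$. Together with \eqref{lbd}, they give
$$\|w(t)-e^{\sigma t}\ell_h\|_{-m}\ll t^2e^{\alpha t}\|h\|_m .$$
Multiply by $e^{-\sigma t}$. We have $\alpha-\sigma=-\eta$ and
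$$e^{-\sigma t}w(t)=(1-e^{-2t})^{d/2}\,e^{(d-\delta)t}\rho(a_t)h .$$
By Lemma \ref{apriori}, dropping the factor $(1-e^{-2t})^{d/2}$ costs $O(e^{-2t}\|h\|_m)$. This proves \eqref{goal}, and hence Theorem \ref{main}. \qed

\begin{thebibliography}{GHW}

\bibitem[Bu]{Bu} M. Burger, \emph{Horocycle flow on geometrically finite surfaces}, Duke Math. J. 61 (1990), 779--803.

\bibitem[DFG]{DFG} S. Dyatlov, F. Faure and C. Guillarmou, \emph{Power spectrum of the geodesic flow on hyperbolic manifolds}, Anal. PDE 8 (2015), 923--1000.

\bibitem[Ed]{Ed} S. Edwards, \emph{Effective equidistribution of the horocycle flow on geometrically finite hyperbolic surfaces}, arXiv:1903.04290.

\bibitem[EO]{EO} S. Edwards and H. Oh, \emph{Spectral gap and exponential mixing on geometrically finite hyperbolic manifolds}, Duke Math. J. 170 (2021), 3417--3458; arXiv:2001.03377.

\bibitem[Fa]{Fa} F. Faure, \emph{From geodesic flow to wave dynamics on hyperbolic surfaces}, arXiv:2605.28243.

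\bibitem[GHW]{GHW} C. Guillarmou, J. Hilgert and T. Weich, \emph{High frequency limits for invariant Ruelle densities}, arXiv:1803.06717.

\bibitem[He]{He} S. Helgason, \emph{A duality for symmetric spaces with applications to group representations}, Adv. Math. 5 (1970), 1--154.

\bibitem[Hz]{Hz} C. Herz, \emph{Sur le ph\'enom\`ene de Kunze--Stein}, C. R. Acad. Sci. Paris S\'er. A 271 (1970), 491--493.

\bibitem[KKS]{KKS} D. Kelmer, O. Khalil and P. Sarkar, \emph{Strong spectral gap for geometrically finite hyperbolic manifolds}, arXiv:2603.20552.

\bibitem[Ko]{Ko} A. Kontorovich, \emph{The hyperbolic lattice point count in infinite volume with applications to sieves}, Duke Math. J. 149 (2009), 1--36.

\bibitem[LP]{LP} P. Lax and R. Phillips, \emph{The asymptotic distribution of lattice points in Euclidean and non-Euclidean spaces}, J. Funct. Anal. 46 (1982), 280--350.

\bibitem[LiP]{LiP} J. Li and W. Pan, \emph{Exponential mixing of geodesic flows for geometrically finite hyperbolic manifolds with cusps}, Invent. Math. 231 (2023), 931--1021.

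\bibitem[Lu]{Lu} C. Lutsko, \emph{An abstract spectral approach to horospherical equidistribution}, arXiv:2211.01900.

\bibitem[MO]{MO} A. Mohammadi and H. Oh, \emph{Matrix coefficients, counting and primes for orbits of geometrically finite groups}, J. Eur. Math. Soc. 17 (2015), 837--897.

\bibitem[Mo]{Mo} C. Moore, \emph{Exponential decay of correlation coefficients for geodesic flows}, in: Group representations, ergodic theory, operator algebras, and mathematical physics, MSRI Publ. 6, Springer, 1987, 163--181.

\bibitem[NS]{NS} E. Nelson and W. F. Stinespring, \emph{Representation of elliptic operators in an enveloping algebra}, Amer. J. Math. 81 (1959), 547--560.

\bibitem[Pa]{Pa} S. J. Patterson, \emph{The limit set of a Fuchsian group}, Acta Math. 136 (1976), 241--273.

\bibitem[Ra]{Ra} M. Ratner, \emph{The rate of mixing for geodesic and horocycle flows}, Ergodic Theory Dynam. Systems 7 (1987), 267--288.

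\bibitem[Ro]{Ro} T. Roblin, \emph{Ergodicit\'e et \'equidistribution en courbure n\'egative}, M\'em. Soc. Math. Fr. 95 (2003).

\bibitem[Se]{Se} I. E. Segal, \emph{Hypermaximality of certain operators on Lie groups}, Proc. Amer. Math. Soc. 3 (1952), 13--15.

\bibitem[St]{St} L. Stoyanov, \emph{Spectra of Ruelle transfer operators for Axiom A flows}, Nonlinearity 24 (2011), 1089--1120.

\bibitem[Su1]{Su1} D. Sullivan, \emph{Entropy, Hausdorff measures old and new, and limit sets of geometrically finite Kleinian groups}, Acta Math. 153 (1984), 259--277.

\bibitem[Su2]{Su2} D. Sullivan, \emph{Related aspects of positivity in Riemannian geometry}, J. Differential Geom. 25 (1987), 327--351.

\bibitem[Wa]{Wa} G. Warner, \emph{Harmonic analysis on semi-simple Lie groups II}, Springer, 1972.

\end{thebibliography}

\end{document}
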